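# Identity of proofs over an arbitrary mode theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fibrational frameworks of Licata–Shulman–Riley and of Merzouga generate a substructural or modal logic from a mode theory. We determine when two proofs are equal, for all mode theories at once. The free bifibration over any linear/nonlinear 2-polycategory, with additives, consists of cut-free derivations modulo three permutation laws and the laws of 2-cells. It follows that freely adding connectives to any model is fully faithful. We refute the equational adequacy conjecture of Licata, Shulman and Riley and prove a corrected form. We also decide equality of proofs in a large class of logics, including classical linear logic with exponentials and without additive units.

## 1. Introduction

A *mode theory* specifies the structural rules of a logic, and connectives are defined by universal properties over it. Licata, Shulman and Riley (LSR) [7] developed this idea for single conclusions. Shulman [13] and Merzouga [9] treat multiple conclusions, using linear/nonlinear (LNL) polycategories.

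LSR and Merzouga prove that cut is admissible. This controls derivability but not equality of proofs, because a chain of equations may pass through cuts on arbitrary formulas.

### Previous results

- **Free models.** Descriptions by cut-free proofs modulo permutations go back to Lambek [6]. They are known for individual logics, such as multiplicative-additive linear logic [3, 4]. Over a general base, Clarke, Scherer and Zeilberger [2] obtain one for sequents with one hypothesis and one conclusion, as a stepping stone to multicategories and polycategories. Shulman [13] constructs free models using a calculus in which cut is a rule. Merzouga [9] obtains a fibration with opcartesian lifts of one-output morphisms, and leaves initiality for future work.
- **Conservativity.** Shulman [12] proves that closed symmetric monoidal and linearly distributive categories embed fully faithfully in the free ∗-autonomous categories they generate. This does not cover exponentials or mode theories.
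- **Adequacy.** LSR conjecture that, for the mode theories in their paper, the framework adds no equations between encoded proofs. They sketch the case of ordered products, assuming an unproved description of equality by permuting conversions.
- **Decidability.** Equality of proofs is decidable for multiplicative-additive linear logic [3, 4] and for intuitionistic multiplicative-exponential linear logic [10]. It is PSPACE-complete for multiplicative linear logic with units [5].

### New results

1. Over every LNL 2-polycategory, cut-free derivations modulo permutations form the initial model. In particular they form a full bifibration (Theorem 1).
2. Every model, with any chosen family of existing connectives, embeds fully faithfully in its free completion (Theorem 5). Every model of intuitionistic linear logic without $0$, exponentials included, embeds fully faithfully in a classical one (Corollary 6).
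3. The LSR conjecture fails for their encoding of $!$ (Theorem 7). It holds whenever the mode theory acts on the models of the encoded logic (Theorem 8).
4. Equality of proofs is decidable over every effective, locally finite mode theory, under either of two conditions on the connectives (Theorem 9).

The proof uses hereditary substitution [14] and treats invertible rules by patterns [15]. Our connectives are the finite discrete case of Shulman's cones [13]. We do not treat general limits and colimits, dependent types, or Merzouga's optional "gate" rules.

## 2. Mode theories, models and connectives

### Contexts

Each type is either linear or nonlinear. A *port* is a name together with a signed type: $A^+$ is an output and $A^-$ is an input. A bar reverses the sign. Nonlinear inputs are called *parameters*, and all other ports are *active*.

A *context* is a finite set of ports whose active ports either are all linear or consist of one nonlinear output. The letter $\Theta$ denotes a set of parameters.

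A *renaming* is a map of contexts that preserves signed types and is bijective on active ports. So renamings include weakening and contraction of parameters. We write $d\{y/x\}$ for the renaming of $x$ to $y$.

We insert weakenings silently. We say that $d$ *does not involve* $x$ if $x$ is not a port of $d$, or was added by weakening.

### LNL polycategories

An *LNL polycategory* has sets $P(\Gamma)$ that are functorial in renamings, identities $\mathrm{id}\in P(x{:}\bar A,y{:}A)$, and cuts
$$P(\Theta,\Gamma,x{:}A)\times P(\Theta,\Delta,x{:}\bar A)\to P(\Theta,\Gamma,\Delta),\qquad (d,e)\mapsto d\circ_x e=e\circ_x d .$$
Here $\Gamma$ and $\Delta$ are disjoint sets of active ports, and $x$ is bound. Cut commutes with renamings of its conclusion.

Put $K_x=(-)\circ_x e$ and $L_y=(-)\circ_y f$, where $e$ and $f$ do not involve the ports of $d$ being cut. The remaining axioms are:

- **(U)** $d\circ_x\mathrm{id}=d\{y/x\}$.
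- **(P)** $K_xL_yd=L_yK_xd$ for distinct ports $x,y$ of $d$.
- **(W)** $K_xd=d$ if $x$ is a parameter that $d$ does not involve.
- **(C)** $K_xK_{x'}d=K_x(d\{x/x'\})$ for parameters $x,x'$ of the same type.

This is the definition of [13], written with names. Law (P) is associativity, and (W) and (C) are equivariance at the cut port.

### Mode theories and models

A *mode theory* $M$ is an LNL polycategory with categories and functors in place of sets and functions. Its types are *modes*. The objects of $M(\Gamma)$ are *descriptors*, and the arrows are *2-cells*.

A *model* over $M$ has types lying over modes, and a set $P(\Gamma;\alpha)$ for each *sequent* $(\Gamma;\alpha)$, where $\alpha$ is a descriptor on the modes of $\Gamma$. It has renamings, identities and cuts lying over those of $M$ and satisfying the axioms above. Each 2-cell $s:\beta\Rightarrow\alpha$ acts functorially by a map $s^*:P(\Gamma;\alpha)\to P(\Gamma;\beta)$, with
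$$\sigma(s^*d)=(\sigma s)^*(\sigma d),\qquad (s^*d)\circ_xe=(s\circ_x1)^*(d\circ_xe).$$
Equivalently, a model is a local discrete fibration over $M$, as in [7, 9]. A *functor* of models preserves all this structure. It is *fully faithful* if it is bijective on each set $P(\Gamma;\alpha)$.

### Connectives

A finite family $\chi_k\in P(z{:}T,\Xi_k;\alpha_k)$ is *universal* for the signed type $T$ if, for every sequent $(\Gamma,z{:}\bar T;\beta)$, the map
$$P(\Gamma,z{:}\bar T;\beta)\to\prod_kP(\Gamma,\Xi_k;\beta\circ_z\alpha_k),\qquad d\mapsto(d\circ_z\chi_k)_k$$
is a bijection.

One-element universal families are the cartesian and opcartesian lifts. A model having all of them is a *bifibration*.

Over the terminal mode theory we have the following examples, with $A,B$ linear and $X,Y$ nonlinear.

| Connective | Port $z$ | Contexts $\Xi_k$ |
|---|---|---|
| $A\otimes B$ | linear output | $\{A^-,B^-\}$ |
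| $A\multimap B$ | linear input | $\{A^-,B^+\}$ |
| $A^\perp$ | linear input | $\{A^-\}$ |
| $A\oplus B$ | linear output | $\{A^-\}$ and $\{B^-\}$ |
| $\top$ | linear input | none |
| $FX$ | linear output | $\{X^-\}$ |
| $GA$ | parameter | $\{A^+\}$ |
| $X\to Y$ | parameter | $\{X^-,Y^+\}$ |

The exponential is $!A=FGA$ [1].

## 3. Normal derivations

Fix a model $E$ over $M$, possibly empty, and any set of *marked* universal families in $E$. Fix also a set of propositional variables, each with a mode.

### Formulas

A *formula* is a type of $E$ (a *base type*), a variable, or a *compound* formula. A compound formula $T$ consists of a mode $m$, a sign $\varepsilon$, and finitely many *clauses* $(\alpha_k,\Xi_k)$. Here $\Xi_k$ is a context of formulas, called the *arguments* of $T$, and $\alpha_k$ is a descriptor on $(z{:}m^\varepsilon,\Xi_k)$.

Base types have rank $0$. Any other formula has rank one more than the largest rank of its arguments, or rank $1$ if it has no arguments.

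A port of type $T^\varepsilon$ is *rigid*, and a port of type $T^{-\varepsilon}$ is *invertible*. Outputs of variable type are also rigid. So a cut at a non-base formula has exactly one rigid side.

Fix a set $\Phi$ of formulas that contains the base types and is closed under subformulas. All formulas below lie in $\Phi$.

### Patterns

A sequent is *reduced* if it has no invertible port. To *expand* an invertible port $w$ of $(\Gamma;\beta)$ by clause $k$, replace $w$ by a fresh copy of $\Xi_k$ and replace $\beta$ by $\beta\circ_w\alpha_k$.

Repeated expansion ends in a reduced sequent $(\Gamma_p;\beta_p)$, where the *pattern* $p$ records the clauses chosen. By (P) in $M$, the order of expansion is irrelevant. A sequent has finitely many patterns, and may have none.

### Derivations

We define sets $D(\Gamma;\beta)$ inductively. For a sequent that is not reduced, put
$$D(\Gamma;\beta)=\prod_pD(\Gamma_p;\beta_p).$$
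Derivations of reduced sequents are built by the following constructors.

1. **Axiom.** $\mathrm{ax}(z,y)$, where $z{:}V^+$ and $y{:}V^-$ for a variable $V$. It lies over the identity descriptor and may be weakened by any parameters.
2. **Introduction.** Let $z$ be a rigid port whose formula has a clause $(\alpha_k,\Xi_k)$ with $\Xi_k=(x_1{:}A_1,\dots,x_n{:}A_n)$. From $d_j\in D(\Theta,\Gamma_j,x_j{:}\bar A_j;\gamma_j)$ form
$$z.k(d_1,\dots,d_n)\in D(\Theta,\Gamma_1,\dots,\Gamma_n,z;\ \alpha_k\circ_{x_1}\gamma_1\cdots\circ_{x_n}\gamma_n).$$
If $z$ is a parameter, it belongs to $\Theta$ and remains available in the premises.
3. **Transport.** $s^*d$, for a 2-cell $s$.

Constructors 1 and 2 are said to *introduce* $z$. Three further constructors concern $E$, and do not occur when $E$ is empty.

4. **Constant.** An element of $E$, weakened by any non-base parameters.
5. **Base cut.** $d\circ_xe$, where $x$ has base type.
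6. **Match.** Let $\chi_k\in E(w{:}B,\Xi_k;\alpha_k)$ be a marked family and $\beta$ a descriptor on $(\Theta,\Gamma,w{:}\bar B)$. From $u\in D(\Theta,\Delta,w{:}B;\gamma)$ and $t_k\in D(\Theta,\Gamma,\Xi_k;\beta\circ_w\alpha_k)$ form
$$\mathrm{match}_\beta(u;t)\in D(\Theta,\Gamma,\Delta;\beta\circ_w\gamma).$$
We write $\langle t\rangle=\mathrm{match}(\mathrm{id};t)\in D(\Theta,\Gamma,w{:}\bar B;\beta)$.

Renamings act on names, annotations and constants. On products they act by $(\sigma d)_p=\sigma_p(d_{p\sigma})$. Here $p\sigma$ expands each port $x$ as $p$ expands $\sigma x$, and $\sigma_p$ is the induced renaming of reduced contexts.

We extend all constructors to non-reduced conclusions pattern by pattern. They commute with renamings. By construction, a derivation $d$ with an invertible port $w$ is the same thing as the family of its *components* $d^k\in D(\Gamma,\Xi_k;\beta\circ_w\alpha_k)$ at $w$.

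### Equations

A *primitive operator* $K$ is an introduction or a base cut with all premises but one fixed. We write $K_xd$ for its value at $d$, where $x$ is the bound port of $d$.

Let $\approx$ be the least congruence, computed pattern by pattern on products, that contains the following equations.

- **(P), (W), (C)** for all primitive operators.
- **(Tr)** $1^*d\approx d$, $\ s^*t^*d\approx(ts)^*d$, and $K_x(s^*d)\approx(K_xs)^*K_xd$. Here $K_xs$ is $s$ whiskered by the descriptor of $K$.
- **(E1)** Transports and cuts of constants are computed as in $E$, and (U) holds for base cuts.
- **(E2)** For every renaming $\sigma$ that moves only ports of $\Xi_k$,
$$\mathrm{match}(u;t)\approx\langle t\rangle\circ_wu,\qquad \mathrm{match}(\sigma\chi_k;t)\approx\sigma t_k,$$
$$\mathrm{match}\big(u;(d\circ_w\chi_k)_k\big)\approx d\circ_wu .$$

This list is closed under renaming and under taking components. Put $N_\Phi=D/{\approx}$.

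When $E$ is empty, $D$ is the cut-free sequent calculus with invertible rules applied eagerly. Law (P) permutes two rules. Laws (W) and (C) concern left rules for nonlinear implications: they delete an unused instance and merge two identical ones.

**Theorem 1.** $N_\Phi$ is a model over $M$ in which the marked families are universal. Each compound formula has the universal family $\chi_k=z.k(\mathrm{id},\dots,\mathrm{id})$.

It is initial in the following sense. Let $Q$ be a model equipped with:

- a functor $E\to Q$ that takes marked families to universal families;
- a type of the correct mode for each non-base formula;
- for each compound formula, a universal family of the shape given by its clauses.

Then there is a unique functor $N_\Phi\to Q$ that extends these data.

## 4. Proof of Theorem 1

Write $N=N_\Phi$. In every equation below, the descriptors and accumulated 2-cells on the two sides agree because $M$ is a mode theory. We do not mention this again.

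### 4.1 Two lemmas

An *operation* on $N$ is an introduction, or a cut that has already been defined. Its *operators* are obtained by fixing all arguments but one. Two operators *commute* if they satisfy (P).

An operation is *natural* if it commutes with renamings of its conclusion, with components at invertible ports of its conclusion, and with transport in each argument. A set of operations is *coherent* if they are natural and their operators satisfy (P), (W) and (C).

By convention, $K_xd=d$ when $x$ is active and is not a port of $d$.

**Lemma 2 (distribution).** Let $K$ be an operator of a natural operation. Suppose that $K$ satisfies (W) and (C), and commutes with the operators of a natural operation $o$. If $o$ does not introduce $x$, then
$$K_x\,o(d_1,\dots,d_n)=o(K_xd_1,\dots,K_xd_n).$$

*Proof.* If $x$ is active, it belongs to exactly one $d_j$, and the equation is (P).

If $x$ is a parameter, rename it to a fresh $v_j$ in $d_j$, and let $u$ be the result of applying $o$. Contracting all the $v_j$ to $x$ in $u$ gives $o(d_1,\dots,d_n)$. By (C), or by (W) if $n=0$, the left side equals $K_{v_1}\cdots K_{v_n}u$. Only the $j$th argument involves $v_j$, so (P) moves $K_{v_j}$ onto that argument. ∎

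The same proof applies to the cuts of any model.

For a marked family $\chi_k$ and a port $w{:}\bar B$ of $d$, we also call $d^k=d\circ_w\chi_k$ the *components* of $d$ at $w$. By (E2) and (U), the map $d\mapsto(d^k)_k$ is a bijection with inverse $\langle-\rangle$. So the marked families have their universal property in $N$.

**Lemma 3 (induction).** A property holds for all elements of $N$ if:

1. it holds for axioms and constants;
2. it is preserved by transport, introductions and base cuts;
3. it holds for $e$ whenever it holds for all components of $e$ at one invertible or marked port.

*Proof.* Induct on derivations. Non-reduced sequents are handled by (3). Finally, $\mathrm{match}(u;t)=\langle t\rangle\circ_wu$, and $\langle t\rangle$ has components $t_k$. ∎

We apply Lemma 3 to equations in $e$, quantified over all the other data and over weakenings of $e$. Condition (3) then holds whenever both sides commute with taking components at the port $w$ in question.

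By naturality we may assume that the other data do not involve $w$: give them a fresh copy of $w$ and contract afterwards. For invertible $w$, the required commutation is part of naturality. For marked $w$, it is commutation with a base cut, which (R2) below supplies. We discuss (3) only where more is needed.

### 4.2 Cut

**Proposition 4.** For every $r$ there are cuts at all formulas of rank at most $r$ which, together with the introductions, form a coherent set. The cuts of positive rank satisfy (R1)–(R4) below.

*Proof.* For $r=0$ this holds by the definition of $\approx$. Let $r>0$, and let $\mathcal O$ be the coherent set for $r-1$.

Write $h\circ(d_j)$ for an iterated cut $h\circ_{x_1}d_1\cdots\circ_{x_n}d_n$ in $\mathcal O$. By (P), the order of these cuts is irrelevant. So, as a function of any one $d_j$, this expression is an operator of $\mathcal O$.

**Step 1: definition.** Let $z$ be a rigid port of rank $r$, and let $f\in N$ have the opposite port. We write the cut of $e$ with $f$ as $e[f/z]$. Define it by recursion on the derivation $e\in D$, with values in $N$.

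- **(R1)** $e[f/z]=e$ if $z$ is active and not a port of $e$, or if $e$ is a constant or an axiom that does not introduce $z$.
- **(R2)** $o(d_1,\dots,d_n)[f/z]=o(d_1[f/z],\dots,d_n[f/z])$ for every other constructor $o$ that does not introduce $z$. Annotations are composed with the descriptor of $f$.
- **(R3)** $\mathrm{ax}(z,y)[f/z]=f\{y/z\}$.
- **(R4)** $z.k(d_1,\dots,d_n)[f/z]=f^k\circ(d_j[f/z])$.

These clauses are used when the conclusion is reduced. Otherwise the cut is computed pattern by pattern. The cuts on the right of (R4) have rank less than $r$.

Induction on the derivation shows that this cut commutes with renamings of its conclusion, since each right-hand side does. The constructors and the operations of $\mathcal O$ commute with components, so (R1)–(R4) hold for non-reduced conclusions too.

We check that $e\approx e'$ implies $e[f/z]=e'[f/z]$. For each primitive operator $K$, clause (R2) or (R4) gives an operator $K'$ of $\mathcal O$ with
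$$(K_xd)[f/z]=K'_x(d[f/z]).$$
Also, $[f/z]$ commutes with weakening and contraction of the bound ports. Hence each instance of (P), (W), (C) or (Tr) is sent to an instance of the same law for $\mathcal O$, which holds by coherence. By (R1) and (R2), instances of (E1) and (E2) are sent to instances of themselves. The value on a constructor depends only on the values on its premises, so the whole congruence is respected.

Thus the cut is well defined on $N$. It commutes with transport of $e$ by (R2). It commutes with transport of $f$ by induction on $e$, because every operation on the right of (R1)–(R4) commutes with transport. So it is natural.

The new cut has two kinds of operator:
$$S_z=(-)[f/z],\qquad H_z=e[-/z].$$

**Step 2: the operators $S$.** Law (W) for $S$ follows by induction from (R1) and (R2).

Next, let $z\ne w$ be rigid ports of rank at most $r$, and suppose that $f$ does not involve $w$. We claim that
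$$e[g/w][f/z]=e[f/z][g'/w],\qquad\text{where } g'=g[f/z].\tag{D}$$

Induct on the sum of the two ranks, and then on $e$. By the outer hypothesis, and by (R2) for base cuts:

- $[f/z]$ distributes over cuts at the arguments of the formula of $w$;
- $[g'/w]$ distributes over cuts at the arguments of the formula of $z$.

For a premise $d_j$ of $e$, let $d_j'$ be the common value of the two sides of (D) at $d_j$. There are four cases.

- If $e=w.k(d_1,\dots,d_n)$, both sides equal $(g')^k\circ(d'_j)$.
- If $e=z.k(d_1,\dots,d_n)$, the left side is $f^k\circ(d_j')$ and the right side is $f^k[g'/w]\circ(d'_j)$. These agree by (W) or (R1).
- If $e$ is an axiom introducing $w$ or $z$, both sides equal $g'\{y/w\}$ or $f\{y/z\}$, respectively.
- Otherwise (R1), (R2) and the inner hypothesis apply directly.

This proves (D).

Now $S$ commutes with primitive operators by (R2) and (W). It commutes with both operators of every cut of positive rank, old or new: in (D), take one of $e,g$ not to involve $z$, and use (W) or (R1).

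Law (C) for $S$ says that $e[f/z'][f/z]=e\{z/z'\}[f/z]$. Induct on $e$. If $e=z'.k(d_1,\dots,d_n)$, then (D), (R2) and (W) turn the left side into $f^k\circ(d_j[f/z'][f/z])$. By induction this equals the right side. The other cases follow directly from the recursion.

**Step 3: a criterion for commuting with $H$.** Let $K$ be an operator of a natural operation. Suppose that it satisfies (W) and (C), and commutes with all operators of $\mathcal O$. We claim that
$$K_x(e[f/z])=e[K_xf/z]$$
whenever $e$ does not involve $x$ and $K$ does not involve $z$.

By Lemma 2, $K$ distributes over the operations of $\mathcal O$. Induct on $e$.

- For $e=z.k(d_1,\dots,d_n)$,
$$K_x\big(f^k\circ(d_j[f/z])\big)=K_x(f^k)\circ\big(K_x(d_j[f/z])\big)=(K_xf)^k\circ\big(d_j[K_xf/z]\big).$$
- For other introductions and for base cuts, use distribution and the induction hypothesis.
- For (R3) and for transport, use naturality.
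- For (R1), use (W) or the convention on active ports.

Condition (3) of Lemma 3 holds because $K$ commutes with base cuts. This proves the claim.

In particular, $H$ commutes with every operator of $\mathcal O$.

**Step 4: the operators $H$.** Laws (W) and (C) arise only when $z$ is a parameter of $f$, and hence the nonlinear output of $e$. Apart from transport, which is handled by naturality, the induction on $e$ then has three cases:

- (a) $e=\mathrm{ax}(z,y)$;
- (b) $e=z.k(d_1,\dots,d_n)$, where every port $x_j$ of $\Xi_k$ is a parameter;
- (c) $e=R_ye'$, where $R$ is primitive, $z$ is a port of $e'$, and $y$ is therefore a parameter.

*Law (W).* Suppose that $f$ does not involve $z$. In case (a), $f\{y/z\}=f$. In case (b), $f^k$ is a weakening of $f$, so $f^k\circ(d_j)=f$ by (W) in $\mathcal O$. In case (c), $e[f/z]=R_y(e'[f/z])=R_yf=f$. Condition (3) of Lemma 3 also uses (W) for base cuts.

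*Law (C).* We prove $H_zH_{z'}f=H_z(f\{z/z'\})$.

In case (a), both sides equal $f\{y/z,y/z'\}$.

In case (b), the left side cuts the double component $f^{k,k}$ with two copies of each $d_j$, at ports $x_j$ and $x_j'$. By (P) and (C) in $\mathcal O$, it equals
$$f^{k,k}\{x_j/x_j'\}_j\circ(d_j)=(f\{z/z'\})^k\circ(d_j),$$
which is the right side.

In case (c), let $H'$ and $H''$ be the operators given by $e'$ and $e'\{y'/y\}$, with $y'$ fresh. Then
$$\begin{aligned}
H_zH_{z'}f&=R_yH'_zR_{y'}H''_{z'}f&&\text{by (R2)}\\
&=R_yR_{y'}H'_zH''_{z'}f&&\text{by Step 3}\\
&=R_yH'_zH'_{z'}f&&\text{by (C) for }R\\
&=R_yH'_z(f\{z/z'\})&&\text{by induction}\\
&=H_z(f\{z/z'\})&&\text{by (R2).}
\end{aligned}$$

Here $e$ occurs twice on the left, so condition (3) of Lemma 3 needs a comment at marked ports. The operator $(-)\circ_w\chi_k$ commutes with $S$ and $H$, by Steps 2 and 3. By Lemma 2 it therefore distributes to both copies of $e$, as required.

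Every $H$ now satisfies the hypotheses on $K$ in Step 3, so any two operators $H$ commute. All pairs of operators have been covered, and the enlarged set is coherent. ∎

### 4.3 Identities and universal families

The identity of a base type is its identity in $E$. The identity of a variable is the axiom. The identity of a compound formula is the element whose components are $\chi_k=z.k(\mathrm{id},\dots,\mathrm{id})$.

We prove (U) by induction on rank. By naturality we may take the new port to be fresh.

For base types, (U) is part of (E1). For variables it follows from (R3) on one side, and from (R1)–(R3) by induction on the other.

For a compound formula, Lemma 2, (W), (R4) and the law (U) at lower ranks give
$$\chi_k\circ(d_j)=z.k(d_1,\dots,d_n),\qquad \chi_k[f/z]=f^k.\tag{$*$}$$
The second equation says that $\mathrm{id}[f/z]$ has the same components as $f$, which is one half of (U). The other half is $e[\mathrm{id}/z]=e\{z'/z\}$. It follows by induction on $e$, and the only nontrivial case is the first equation of $(*)$.

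So $N$ is a model. By $(*)$, cutting with $\chi_k$ is taking the $k$th component. Hence the family $\chi_k$ is universal.

### 4.4 Initiality

Given $Q$, interpret derivations recursively.

- An axiom is interpreted as an identity.
- An introduction is interpreted as $\chi_k^Q\circ([\![d_j]\!])$, where $\chi^Q_k$ is the given family in $Q$.
- Transports, constants and base cuts are interpreted directly.
- A match is interpreted by the universal property of the marked family, followed by a cut.
- A family $(d_p)_p$ is interpreted as the unique element with components $[\![d_p]\!]$. It exists by the universal properties, and by (P) the order of expansion is irrelevant.

The interpretation commutes with renamings by (W) and (C) in $Q$. By Lemma 2 in $Q$, it also commutes with the constructors at non-reduced conclusions. Each primitive operator becomes a cut operator of $Q$, so (P), (W), (C) and (Tr) are respected. Equations (E1) and (E2) hold by the hypothesis on $E\to Q$. Identities are preserved, by induction on rank and comparison of components.

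It remains to show that $[\![e[f/z]]\!]=[\![e]\!]\circ_z[\![f]\!]$. Induct on the rank of $z$, and then on $e$. For $e=z.k(d_1,\dots,d_n)$, the induction hypotheses turn the left side into
$$\big(\chi_k^Q\circ_z[\![f]\!]\big)\circ\big([\![d_j]\!]\circ_z[\![f]\!]\big).$$
This is the right side, by Lemma 2 in $Q$. The other cases follow from Lemma 2, (U), (W) and naturality.

Uniqueness follows from Lemma 3 and $(*)$. This proves Theorem 1. ∎

## 5. Conservativity

Write $\widehat E$ for $N_\Phi$ when $\Phi$ is the set of all formulas. It has every connective. By Theorem 1, it is the free such extension of $E$, on the given variables, in which the marked families stay universal.

**Theorem 5.** If $\Phi\subseteq\Phi'$, the functor $N_\Phi\to N_{\Phi'}$ is fully faithful. In particular, $E\to\widehat E$ is fully faithful, for every mode theory, every model $E$ and every choice of marked families.

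*Proof.* The premises of each constructor contain only base types and subformulas of its conclusion. The same holds for the data of each generating equation. So a sequent over $\Phi$ has the same derivations and the same equations, whether they are computed over $\Phi$ or over $\Phi'$.

If $\Phi$ consists of the base types alone, then $E$ itself has the universal property of Theorem 1. Hence $N_\Phi\cong E$. ∎

Thus equality of proofs has the subformula property. Suppose two proofs use only formulas in $\Phi$ and are equal in the full calculus. Then they can be proved equal using only formulas in $\Phi$.

A *model of intuitionistic linear logic* is a symmetric monoidal adjunction $F\dashv G$ between a cartesian category and a symmetric monoidal closed category $\mathcal L$ [1]. It is *classical* if $\mathcal L$ is ∗-autonomous.

**Corollary 6.** Every model of intuitionistic linear logic embeds fully faithfully in a classical model with finite products and coproducts. The embedding preserves $\otimes$, $1$, $\multimap$, $!$, and any finite products and binary coproducts that exist in $\mathcal L$.

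*Proof.* We use two facts from [13]. First, such a model gives an LNL polycategory in which every morphism has exactly one output, with $E(\Theta,\Gamma,B^+)=\mathcal L(F\Theta\otimes\Gamma,B)$. Second, an LNL polycategory with all connectives gives a classical model.

Enlarge $E$ by giving each context with at least two outputs exactly one morphism. Contexts without outputs still have none. A cut in which one factor has at least two outputs again has at least two outputs, so the result is an LNL polycategory.

For each listed connective, $(\Gamma,z)$ and $(\Gamma,\Xi_k)$ have the same number of outputs. The only listed family that is empty is the one for $\top$, and there $(\Gamma,z)$ has an output. So when the number of outputs is not one, the two sides of the universal property are both empty or both singletons. Hence all these families are universal.

Mark them and apply Theorem 5 over the terminal mode theory. ∎

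The initial object cannot be added to the list, because with $0$ and $\multimap$ even provability is not conservative [11]. If we omit $\top$ from the list, the enlargement is unnecessary, and the embedding is the universal one into the free completion. This extends the conservativity theorem of [12] to exponentials.

## 6. The equational adequacy conjecture

An *LSR mode theory* has only nonlinear modes, and each of its descriptors has one output. The LSR connectives $\mathsf F$ and $\mathsf U$ are the compound formulas with one clause. The LSR equations are the axioms of a model with these universal families [7].

Theorem 1, with $E$ empty, therefore describes their equality by conversions between cut-free derivations. Theorem 5 shows that the extra *types* of the framework never add equations. The extra *judgements* can add them.

LSR encode $!$ with two modes $\mathsf l$ and $\mathsf c$. We use only the following features of their mode theory:

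- a descriptor $x\otimes y$ on $\mathsf l$, which is associative and commutative *by equations*;
- a descriptor $\mathsf f(u)$ from $\mathsf c$ to $\mathsf l$;
- a contraction 2-cell $\delta:\mathsf f(u)\Rightarrow\mathsf f(u)\otimes\mathsf f(u)$.

The tensor is encoded as $\mathsf F_\otimes$, and $!$ as $\mathsf F_{\mathsf f}\mathsf U_{\mathsf f}$.

**Theorem 7.** This encoding identifies two distinct proofs of intuitionistic linear logic. Hence the equational adequacy conjecture of [7] is false.

*Proof.* Let $A,B$ be variables and put $T=A\otimes B$. Let $m$ be the identity of $T\otimes T$, and let $m'$ exchange the two copies of $A$. Consider the proofs
$$\pi=m\,(\mathrm{der}\otimes\mathrm{der})\,\mathrm{contr},\qquad \pi'=m'\,(\mathrm{der}\otimes\mathrm{der})\,\mathrm{contr}$$
of $!T\vdash T\otimes T$, where $\mathrm{der}$ is dereliction and $\mathrm{contr}$ is contraction.

These proofs differ in the relational model with finite multisets. Take $A=B=\{0,1\}$. Then $\pi$ relates the multiset $[(0,0),(1,1)]$ to $((0,0),(1,1))$. But $\pi'$ relates it only to $((1,0),(0,1))$ and $((0,1),(1,0))$.

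In the framework, write $\langle a,b\rangle$ for the universal morphism of a tensor. Regard $m$ and $m'$ as morphisms with inputs $y_1,y_2:T$ over $y_1\otimes y_2$. They are determined by
$$m(\langle a_1,b_1\rangle,\langle a_2,b_2\rangle)=\langle\langle a_1,b_1\rangle,\langle a_2,b_2\rangle\rangle,$$
$$m'(\langle a_1,b_1\rangle,\langle a_2,b_2\rangle)=\langle\langle a_2,b_1\rangle,\langle a_1,b_2\rangle\rangle.$$
No 2-cell occurs in the second line, because commutativity is an equation.

Contract $y_1$ and $y_2$ to $y$. The morphisms $m(y,y)$ and $m'(y,y)$ lie over $y\otimes y$, and both have the component $\langle\langle a,b\rangle,\langle a,b\rangle\rangle$ at $y$. By universality they are equal.

Let $\epsilon(u)$ be the universal morphism of $\mathsf U_{\mathsf f}T$. The components of the encodings of $\pi$ and $\pi'$ at their input are
$$\delta^*m(\epsilon(u),\epsilon(u))\qquad\text{and}\qquad\delta^*m'(\epsilon(u),\epsilon(u)).$$
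By (C), these are obtained from $m(y,y)$ and $m'(y,y)$ by the same cut and the same transport. So the encodings are equal. ∎

The failure comes from imposing commutativity as an equation. The next theorem gives a general repair.

An *action* of an LSR mode theory is a strict cartesian 2-functor to $\mathbf{Cat}$. It assigns a category $\mathcal A_m$ to each mode, a functor to each descriptor, and a natural transformation to each 2-cell.

Given objects for the variables, interpret $\mathsf F_\alpha(\vec A)$ as the object $\alpha(\vec A)$. Interpret a $\mathsf U$-formula as an object representing $X\mapsto\mathcal A(\alpha(X,\vec A),B)$, if one exists.

**Theorem 8.** Let an LSR mode theory act on categories $\mathcal A_m$. Let $\Phi$ be a set of LSR formulas, closed under subformulas, all of which have interpretations. If two derivations use only formulas in $\Phi$ and are equal in the full framework, then they denote the same morphism.

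*Proof.* Take the objects of the categories $\mathcal A_m$ as types, and put
$$Q(\Theta,B^+;\gamma)=\mathcal A(\gamma(\Theta),B).$$
Renamings act trivially, and 2-cells act by precomposition. The cut of $d:\gamma(\Theta)\to A$ with $e:\beta(\Theta,A)\to B$ is $e\cdot\beta(1_\Theta,d)$.

Laws (U), (P), (W) and (C) follow from functoriality of the descriptors. Compatibility with transport follows from naturality of the 2-cells. The identity of $\alpha(\vec A)$ is universal for $\mathsf F_\alpha(\vec A)$, and the counit of each representation is universal for its $\mathsf U$-formula.

By Theorem 1, denotation is a functor $N_\Phi\to Q$. By Theorem 5, the two derivations are already equal in $N_\Phi$. ∎

Theorem 5 is needed here because $Q$ is usually not a model of the full framework. For example, the functor $X\mapsto X\otimes X$ rarely has a right adjoint.

Consequently, an encoding adds no equations whenever its mode theory acts on the syntactic categories of the encoded logic, compatibly with the encoding.

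For $!$, take as descriptors the free terms in the two tensors, their units and $\mathsf f$. Take as 2-cells the structural natural transformations of Benton's adjunction, modulo their coherence axioms. In particular, symmetry is now an invertible 2-cell. This mode theory acts on every model of intuitionistic linear logic, so its encoding is faithful.

## 7. The word problem

Call $M$ *effectively locally finite* if each category $M(\Gamma)$ is finite, and these categories and the operations on them are computable. In this section $E$ is empty.

A *proof* is any expression built from identities, cuts, renamings, transports, universal families and the inverses of their bijections. It may contain cuts on arbitrary formulas.

**Theorem 9.** Let $M$ be effectively locally finite. Equality of two proofs of a sequent is decidable if the compound subformulas of the sequent satisfy either condition:

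- (a) none has a parameter as its rigid port;
- (b) each has at least one clause, and no $\Xi_k$ contains a nonlinear output.

*Proof.* Running (R1)–(R4) on representatives turns each proof into a derivation in $D$. By Theorems 1 and 5, it suffices to decide $\approx$ over the subformulas of the sequent.

Using (Tr), put derivations in *standard form*, with exactly one transport applied after each axiom or introduction. Define the *weight* of a derivation by
$$|\mathrm{ax}|=1,\qquad|s^*d|=|d|,\qquad|z.k(d_1,\dots,d_n)|=1+\sum_j|d_j|,\qquad|(d_p)_p|=\max_p|d_p|,$$
where the empty maximum is $0$.

At a given sequent there are finitely many choices of rule, splitting of the active ports, premise descriptors and 2-cell. Hence the standard derivations of bounded weight form a computable finite set.

In case (a), every compound port of a reduced sequent is active. The total size of the compound formulas strictly decreases from the conclusion of an introduction to each reduced component of each premise. So each sequent has a computable finite set of standard derivations.

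In case (b), no operator acts at a parameter, so (W) and (C) have no instances. Every sequent has at least one pattern, and weakening a reduced derivation preserves its weight. Let $|K|$ be one plus the sum of the weights of the fixed premises of $K$. At a reduced conclusion,
$$|K_xL_yd|=|K|+|L|+|d|=|L_yK_xd|.$$
So (P) preserves weight, and so does (Tr). Hence weight is constant on $\approx$-classes.

In both cases, the standard forms in a class lie in a computable finite set. A generating step between two of them is specified by a surrounding derivation and the data of an equation. These may be taken in standard form. They then range over a computable finite set, by the size bound in (a) and the weight bound in (b).

So $\approx$ is connectivity in a computable finite graph. ∎

**Corollary 10.** Consider two proofs in propositional classical linear logic of a sequent that contains neither $0$ nor $\top$. It is decidable whether they have the same denotation in every classical model with finite products.

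*Proof.* Use the terminal mode theory. Every classical model with finite products gives an LNL polycategory with the connectives of linear logic, and the free model with all connectives is itself classical [13]. By Theorems 1 and 5, equality in all these models is equality in $N_\Phi$. The multiplicatives and their units, negation, the binary additives and the exponentials all satisfy (b). ∎

The restriction on the additive units cannot be dropped. The following reduction adapts an argument of Di Guardia for rule commutations.

Consider the sequent with outputs $z:{!A}\otimes\top$ and $w:\top\oplus\top$. Write $\star$ for the empty family of derivations, and compare $w.1(\star)$ with $w.2(\star)$.

If $!A$ has a proof $d$, then (P) equates both with $z.1(d,\star)$. If it has none, then every derivation of this sequent contains exactly one introduction of $w$, and no generating equation changes its clause. So the two proofs are equal exactly when $A$ is provable, which is undecidable [8].
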